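\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Real exponential waves and the de~Branges--Rovnyak expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burnol proved that the Hankel transform of order zero carries the past
boundary values of a Dirac wave in the Rindler wedge to its future
boundary values, and that the Cauchy data of the wave give the isometric
expansion of de~Branges and V.~Rovnyak. We give a short real-variable
proof of his theorem, including regularity, pointwise formulas and the
support property. It rests on one identity: a family of real exponential
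solutions has the same Gram matrix on the two boundaries and on the
initial half-line.
\end{abstract}

\begin{quote}\footnotesize
keywords: Hankel transform; Dirac and Klein--Gordon equations; isometric
expansion.
\end{quote}

\section{Introduction}

Let $(t,x)$ be the coordinates of the Minkowski plane. In the variables
$u=(x-t)/2$, $v=(x+t)/2$, the Rindler wedge $x>|t|$ is the quadrant
$u,v>0$. We write $\phi[u,v]$ for $\phi(t,x)$. Our object is the Dirac
system $\psi_t-\psi_x=\phi$, $\phi_t+\phi_x=-\psi$, that is,
\begin{equation}\label{dirac}
\frac{\partial\psi}{\partial u}=-\phi,\qquad
\frac{\partial\phi}{\partial v}=-\psi .
\end{equation}
A solution is a pair of continuous functions satisfying \eqref{dirac};
for such functions the classical and distributional meanings agree. Its
Cauchy data and its past and future boundary values are the functions on
$(0,\infty)$
\[
F(x)=\phi(0,x),\quad G(x)=\psi(0,x),\qquad
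g(u)=\phi[u,0],\quad k(v)=\psi[0,v].
\]

We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the scalar product and
norm of $L^2=L^2(0,\infty)$. The space $H^1$ of those $f\in L^2$ with
$f'\in L^2$ has the scalar product $\ip fh_1=\ip fh+\ip{f'}{h'}$. Its
elements are continuous on $[0,\infty)$, tend to $0$ at infinity, and
satisfy $\sup|f|\le\|f\|_1$. The transform
\begin{equation}\label{H}
\cH f(x)=\int_0^\infty J_0(2\sqrt{xy})f(y)\,dy
\end{equation}
extends from functions of bounded support to a unitary involution of
$L^2$; this will be proved again below. The substitution
$f\mapsto\sqrt r\,f(r^2/2)$ turns it into the Hankel transform of order
zero.

De~Branges \cite{dB} and V.~Rovnyak \cite{R} described the functions
which vanish on $(0,a)$ together with their Hankel transform. In the
notation of Burnol \cite{B1}, the relevant formulas are:
\begin{subequations}\label{all}
\begin{align}
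F(x)&=\int_{x/2}^\infty J_0(\sqrt{x(2v-x)})k(v)\,dv
 =g(\tfrac x2)-\int_{x/2}^\infty
 x\frac{J_1(\sqrt{x(2u-x)})}{\sqrt{x(2u-x)}}g(u)\,du,\label{fa}\\
G(x)&=k(\tfrac x2)-\int_{x/2}^\infty
 x\frac{J_1(\sqrt{x(2v-x)})}{\sqrt{x(2v-x)}}k(v)\,dv
 =\int_{x/2}^\infty J_0(\sqrt{x(2u-x)})g(u)\,du,\label{fb}\\
g(u)&=F(2u)+\frac12\int_0^{2u}\Big(J_0(\sqrt{x(2u-x)})G(x)
 -x\frac{J_1(\sqrt{x(2u-x)})}{\sqrt{x(2u-x)}}F(x)\Big)dx,\label{fc}\\
k(v)&=G(2v)+\frac12\int_0^{2v}\Big(J_0(\sqrt{x(2v-x)})F(x)
 -x\frac{J_1(\sqrt{x(2v-x)})}{\sqrt{x(2v-x)}}G(x)\Big)dx,\label{fd}\\
\|g\|^2&=\|k\|^2=\tfrac12\big(\|F\|^2+\|G\|^2\big),\label{fe}\\
k(v)&=\int_0^\infty J_0(2\sqrt{uv})g(u)\,du,\qquad
g(u)=\int_0^\infty J_0(2\sqrt{uv})k(v)\,dv.\label{ff}
\end{align}
\end{subequations}

\begin{theorem}[de~Branges, V.~Rovnyak]\label{th1}
There is a linear bijection $U:g\mapsto(F,G)$ from $L^2$ onto
$L^2\oplus L^2$ such that, with $k=\cH g$, the formulas \eqref{all} hold
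almost everywhere, integrals over half-lines being limits in mean square.
One has $Uk=(G,F)$. For each $a>0$, the pair $(F,G)$ vanishes on $(0,2a)$
if and only if the pair $(g,k)$ vanishes on $(0,a)$.
\end{theorem}

Burnol discovered that these formulas describe the propagation of a wave.
The following is his main result \cite[Theorem~4]{B1}, and our purpose is
to give a simpler proof of it.

\begin{theorem}[Burnol]\label{th2}
Let $F,G\in H^1$. The system \eqref{dirac} has exactly one solution in the
wedge with Cauchy data $F,G$, and it extends continuously to the closed
wedge. Its boundary values $g,k$ belong to $H^1$ and $k=\cH g$. Every pair
$g,k\in H^1$ with $k=\cH g$ arises from such data. The formulas
\eqref{all} hold at every $x,u,v>0$, with convergent improper Riemann
integrals. For each $a>0$, the pair $(F,G)$ vanishes on $(0,2a)$ if and
only if the pair $(g,k)$ vanishes on $(0,a)$.
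\end{theorem}

The proof in \cite{B1} depends on three preliminary theorems about the
Klein--Gordon equation $\phi_{tt}-\phi_{xx}+\phi=0$ and its energy density
$\cE=|\phi|^2+|\phi_x|^2+|\phi_t|^2$. We do not need them, but we recover
them at the end, in the following combined form.

\begin{theorem}[Burnol]\label{th3}
Two functions $g,p$ on $(0,\infty)$ are the boundary values
$g(u)=\phi[u,0]$, $p(v)=\phi[0,v]$ of a finite energy Klein--Gordon
solution $\phi$ if and only if $g,p\in H^1$ and $-p'=\cH g$. The Cauchy
data of $\phi$ vanish on $(0,2a)$ if and only if $g$ and $p$ vanish on
$(0,a)$. Moreover, every finite energy solution satisfies
$\int_{|x|>t}\cE(t,x)\,dx\to0$ as $t\to+\infty$.
\end{theorem}

In \cite{B1}, the last limit is established first, with plane waves and
Hardy spaces. The map $g\mapsto k$ is then identified through the Mellin
transform, and the kernels are computed by Riemann's method. Burnol later
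gave another proof of Theorem~\ref{th1} \cite[\S\S2 and 9]{B2}, which he
describes as partly coinciding with Rovnyak's. (Our account of
\cite{dB,R} follows \cite{B1,B2}.) It separates the even and odd parts of
a function in the Hardy space of the disc, reads supports from the decay
of Laplace transforms, and identifies the kernels in a separate step. For
the statements about $H^1$ and pointwise convergence it refers back to
\cite{B1}.

Our proof checks the isometry and the formulas on the waves
$e^{-su-v/s}$, $s>0$, and shows that there are enough of these waves. It
uses no Fourier or Mellin transform, Hardy space, Riemann function, Bessel
asymptotics or decay of energy. Besides calculus and elementary Hilbert
space theory, Theorems~\ref{th1} and~\ref{th2} require only two facts:
\begin{itemize}
\item \emph{Lerch's theorem} \cite[Ch.~II]{W}: if $f(x)e^{-sx}$ is
integrable on $(0,\infty)$ with integral zero for all $s>1$, then $f=0$
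almost everywhere.
\item \emph{Gronwall's lemma}: if $m\ge0$ is integrable on $(0,a)$ and
$m(y)\le C\int_0^y m$ almost everywhere, then $m=0$ almost everywhere.
\end{itemize}

Several ingredients are borrowed. Takeuchi \cite{T} approached the Hankel
transform by comparing scalar products of exponentials, and the two-term
part of \eqref{gram} which concerns $g$ and $k$ is in his paper; see also
\cite[\S8]{M}. Our waves are, up to constants, the Lorentz boosts of the
solution $e^{-x}$ used in \cite{B1} to identify $\cH$. The action of $\cH$
on exponentials and the substitution $s\mapsto\frac12(s+1/s)$ both occur in
\cite[\S2]{B2}. Bounded exponential solutions, the integrals \eqref{lap},
and the Hankel relation between characteristic values also appear in
Hedenmalm's study \cite{He} of uniqueness in the wedge. What we add is the
term of \eqref{gram} for the Cauchy data, and the derivation of all of
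Theorem~\ref{th2} from this identity.

\section{Real exponential waves}

Put $e_s(x)=e^{-sx}$. For $s>0$ the pair
\[
w_s=(\phi,\psi)=\big(e^{-su-v/s},\;s^{-1}e^{-su-v/s}\big)
\]
solves \eqref{dirac}. Its boundary values and Cauchy data are
\begin{equation}\label{traces}
g_s=e_s,\qquad k_s=s^{-1}e_{1/s},\qquad
(F_s,G_s)=(e_\omega,\,s^{-1}e_\omega),\qquad
\omega=\tfrac12\big(s+\tfrac1s\big).
\end{equation}
Let $\cW$ be the space of finite linear combinations of the $w_s$. Time
reversal, which exchanges $u$ with $v$ and $\phi$ with $\psi$, sends $w_s$
to $s^{-1}w_{1/s}$. So it preserves $\cW$, and it exchanges $g$ with $k$
and $F$ with $G$.

The numbers $\ip{g_r}{g_s}$, $\ip{k_r}{k_s}$ and
$\frac12(\ip{F_r}{F_s}+\ip{G_r}{G_s})$ are, in this order, the three
members of the identity
\begin{equation}\label{gram}
\frac1{r+s}\;=\;\frac{\frac1{rs}}{\frac1r+\frac1s}
\;=\;\frac{1+\frac1{rs}}{r+s+\frac1r+\frac1s}\,.
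\end{equation}
Hence \eqref{fe} holds for every wave in $\cW$.

By Lerch's theorem the $e_s$ with $s>1$ span a dense subspace of $L^2$.
For $s>1$, the waves $w_s$ and $w_{1/s}$ have the same $\omega$, and their
Cauchy data are $(e_\omega,s^{-1}e_\omega)$ and $(e_\omega,s\,e_\omega)$.
Taking linear combinations, we find that
\begin{equation}\label{both}
(e_\omega,0)\text{ and }(0,e_\omega)
\text{ are Cauchy data of waves in $\cW$, for every }\omega>1 .
\end{equation}
Thus $g\mapsto k$ and $g\mapsto(F,G)$ are isometries with dense domain and
dense range, if $L^2\oplus L^2$ is given the squared norm
$\frac12(\|F\|^2+\|G\|^2)$. They extend to unitary maps
\[
S:L^2\to L^2,\qquad U:L^2\to L^2\oplus L^2 .
\]
By time reversal and continuity, $S^2=1$, and $Ug=(F,G)$ implies
$USg=(G,F)$.

\section{The Bessel kernel}

Let
\[
J(z)=J_0(2\sqrt z)=\sum_{n\ge0}\frac{(-z)^n}{n!^2},\qquad\text{so that}
\qquad J'(z)=-\frac{J_1(2\sqrt z)}{\sqrt z}.
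\]
The series gives $zJ''+J'+J=0$, whence $(J^2+zJ'^2)'=-J'^2$ and
\begin{equation}\label{bound}
J(z)^2+zJ'(z)^2+\int_0^zJ'(y)^2\,dy=1\qquad(z\ge0).
\end{equation}
So on $[0,\infty)$ we have $|J|\le1$, the function $J'$ is bounded, and
$\|J'\|\le1$. For $y\ge0$ and $s>0$,
\begin{equation}\label{lap}
\int_0^\infty J(yr)e^{-sr}dr=s^{-1}e^{-y/s},\qquad
1+\int_0^\infty yJ'(yr)e^{-sr}dr=e^{-y/s}.
\end{equation}
The first equality is obtained term by term, with absolute convergence,
and the second follows on integrating by parts.

If $f\in L^2$ has bounded support, the integral \eqref{H} is a bounded
function of $x$. By Fubini's theorem and \eqref{lap}, its Laplace
transform is $\ip f{k_s}=\ip f{Se_s}=\ip{Sf}{e_s}$. By Lerch's theorem it
equals $Sf$. Thus $\cH$ is the unitary involution $S$.

\section{The isometric expansion and the support property}

We now finish the proof of Theorem~\ref{th1}. Let $g\in L^2$, $k=\cH g$
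and $(F,G)=Ug$. We already have \eqref{fe}, \eqref{ff} and $Uk=(G,F)$.
With $x=2y$, the right side of \eqref{fc} becomes
\[
F(2u)+\int_0^u\Big(J\big(y(u-y)\big)G(2y)
 +yJ'\big(y(u-y)\big)F(2y)\Big)dy .
\]
To compute its Laplace transform, put $u=y+r$ and use \eqref{lap};
Fubini's theorem applies because $J$ and $J'$ are bounded. The result is
\[
\int_0^\infty e^{-sy-y/s}\big(F(2y)+s^{-1}G(2y)\big)dy
=\tfrac12\big(\ip F{F_s}+\ip G{G_s}\big)=\ip g{e_s},
\]
since $U$ is unitary. This proves \eqref{fc}. Replacing $g$ by $k$ gives
\eqref{fd}.

Formula \eqref{fc} expresses $U^{-1}$, and $U$ is the adjoint of $U^{-1}$.
For $g$ of bounded support, the adjoint is computed by exchanging two
integrations over a bounded triangle. This gives the expressions of $F$
and $G$ in terms of $g$ in \eqref{fa} and \eqref{fb}. For general $g$,
apply them to $g\mathbf 1_{(0,R)}$ and let $R\to\infty$. Replacing $g$ by
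$k$ gives the other two expressions.

If $F=G=0$ on $(0,2a)$, then $g=k=0$ on $(0,a)$ by \eqref{fc} and
\eqref{fd}. Conversely, if $g=k=0$ on $(0,a)$, the same two formulas show
that $m(y)=|F(2y)|+|G(2y)|$ satisfies $m(y)\le C\int_0^ym$ almost
everywhere on $(0,a)$, with $C=1+a\sup|J'|$. So $m=0$ there, and
Theorem~\ref{th1} is proved.

\section{The Dirac system in the wedge}

We turn to Theorem~\ref{th2}.

\paragraph{Derivatives.}
For $w=(\phi,\psi)\in\cW$, put $p(v)=\phi[0,v]$ and $q(u)=\psi[u,0]$, so
that $p'=-k$ and $q'=-g$. The wave $\partial_uw$ also belongs to $\cW$. By
\eqref{dirac} and $\partial_u+\partial_v=2\partial_x$, its boundary values
are $(g',-p)$ and its Cauchy data are $(2F'+G,-F)$. Applying \eqref{fe} to
it, and then reversing time, we get
\begin{equation}\label{der}
\begin{aligned}
\|g'\|^2=\|p\|^2&=\tfrac12\big(\|2F'+G\|^2+\|F\|^2\big),\\
\|k'\|^2=\|q\|^2&=\tfrac12\big(\|2G'+F\|^2+\|G\|^2\big).
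\end{aligned}
\end{equation}
Together with \eqref{fe}, this shows that $\|F\|_1+\|G\|_1$ and
$\|g\|_1+\|k\|_1$ are equivalent norms on $\cW$, and that
$\|q\|_1=\|k\|_1$.

\paragraph{Density.}
For $f\in H^1$, an integration by parts gives
\begin{equation}\label{ibp}
\ip f{e_s}_1=sf(0)+(1-s^2)\ip f{e_s}.
\end{equation}
If this is zero for all $s>1$, then $f(0)=0$ (let $s\to1$), and so $f=0$
by Lerch's theorem. Hence the $e_s$ with $s>1$ span a dense subspace of
$H^1$. By \eqref{both}, the Cauchy data of $\cW$ are dense in
$H^1\oplus H^1$.

The boundary values of $\cW$ are dense in the closed subspace
$\cP=\{(g,k):k=\cH g\}$ of $H^1\oplus H^1$. Indeed, let $(g,k)\in\cP$ be
orthogonal to every $(g_s,k_s)$. Since $\ip k{k_s}=\ip g{e_s}$, formula
\eqref{ibp} turns this condition into
\[
s\,g(0)+s^{-2}k(0)=(s-s^{-1})^2\ip g{e_s}\qquad(s>0).
\]
The right side is $O((s-1)^2)$ near $s=1$, so $g(0)+k(0)=0$ and
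$g(0)-2k(0)=0$. The left side is therefore identically zero, and Lerch's
theorem gives $g=0$, hence $k=0$.

By the equivalence of norms, the correspondence $(g,k)\mapsto(F,G)$ extends
from $\cW$ to a bijection of $\cP$ onto $H^1\oplus H^1$. The extension is
still given by $(F,G)=Ug$, since convergence in $H^1$ implies convergence
in $L^2$.

\paragraph{The wave.}
Fix $F,G\in H^1$ and the corresponding $(g,k)\in\cP$. Choose
$(\phi_n,\psi_n)\in\cW$ whose Cauchy data and boundary values converge in
$H^1$ to $F,G,g,k$. As $\|q\|_1=\|k\|_1$ on $\cW$, the functions
$\psi_n[\cdot,0]$ also converge in $H^1$, to a function $q$ with $q'=-g$.
For $f\in H^1$ and $u,v\ge0$, define
\[
Tf[u,v]=f(u)+\int_0^\infty vJ'(vr)f(u+r)\,dr .
\]
Since $\|J'\|\le1$, the integral converges absolutely and
$|Tf[u,v]|\le(1+\sqrt v)\|f\|_1$. By \eqref{lap},
$Te_s[u,v]=e^{-su-v/s}$. So $T$ recovers each component of a wave in $\cW$
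from its values on $v=0$. It follows that
\[
\phi_n\to\phi:=Tg,\qquad \psi_n\to\psi:=Tq,
\]
uniformly on compact subsets of the closed quadrant. The limit is
continuous and satisfies \eqref{dirac}, as one sees from the integrated
equations. Its Cauchy data are $F,G$ and its boundary values are $g,k$.

\paragraph{Pointwise formulas.}
Since $g=-q'$,
\[
\int_0^RJ(vr)g(u+r)\,dr
=q(u)-J(vR)\,q(u+R)+\int_0^RvJ'(vr)\,q(u+r)\,dr .
\]
As $R\to\infty$ the right side tends to $Tq[u,v]$, because $|J|\le1$ and
$q$ tends to $0$. Thus, at every point of the closed quadrant,
\begin{equation}\label{rep}
\phi[u,v]=g(u)+\int_0^\infty vJ'(vr)g(u+r)\,dr,\qquad
\psi[u,v]=\int_0^\infty J(vr)g(u+r)\,dr,
\end{equation}
with convergent improper Riemann integrals. At $u=v=x/2$ these are the
expressions of $F$ and $G$ in terms of $g$ in \eqref{fa} and \eqref{fb}.
At $u=0$ the second is the first formula of \eqref{ff}. Time reversal
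gives the three expressions in terms of $k$. Formulas \eqref{fc},
\eqref{fd}, \eqref{fe} and the support property come from
Theorem~\ref{th1}. The first two hold everywhere, both sides being
continuous.

\paragraph{Uniqueness.}
A solution with zero Cauchy data satisfies
\[
\phi[u,v]=-\int_u^v\psi[u,r]\,dr,\qquad
\psi[u,v]=-\int_v^u\phi[r,v]\,dr .
\]
Fix $0<b<c$, and let $m(\tau)$ be the maximum of $|\phi|$ and $|\psi|$ on
the part of the square $[b,c]^2$ where $|u-v|\le\tau$. Then
$m(\tau)\le\int_0^\tau m$, so $m=0$. These squares cover the wedge, and
Theorem~\ref{th2} is proved.

\section{Finite energy waves and concluding remarks}

For Theorem~\ref{th3} we use the standard facts on the Klein--Gordon
Cauchy problem. Data in $H^1(\RR)\times L^2(\RR)$ determine a unique
solution in $C(\RR;H^1(\RR))\cap C^1(\RR;L^2(\RR))$; these are the finite
energy solutions. Every solution of locally finite energy obeys the domain
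of dependence inequality
\[
\int_{|t|}^\infty\cE(t,x)\,dx\le E_+(\phi):=\int_0^\infty\cE(0,x)\,dx .
\]
In particular $|\phi|^2\le E_+(\phi)$ on the closed wedge.

Put $F=\phi(0,\cdot)$ and $G=-(\phi_t+\phi_x)(0,\cdot)$ on $x>0$. Then
$E_+(\phi)=\|F\|^2+\|F'\|^2+\|F'+G\|^2$, which is the square of an
equivalent norm on $H^1\oplus L^2$. For waves in $\cW$, formulas
\eqref{fe} and \eqref{der} and the parallelogram law give the first
assertion below, and the other two hold by construction:
\begin{equation}\label{kg}
E_+(\phi)=\|g\|_1^2=\|p\|_1^2,\qquad -p'=\cH g,\qquad Ug=(F,G).
\end{equation}
For any finite energy solution $\phi$, density provides waves
$(\phi_n,\psi_n)\in\cW$ with $E_+(\phi-\phi_n)\to0$. The values of
$\phi_n$ on the two boundaries converge uniformly to $g$ and $p$, and they
are Cauchy sequences in $H^1$ by \eqref{kg}. So $g,p\in H^1$, and
\eqref{kg} holds for $\phi$.

Conversely, let $g,p\in H^1$ with $-p'=\cH g$. Choose waves in $\cW$ whose
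past values tend to $g$ in $H^1$. By \eqref{kg} their Cauchy data converge
in $H^1\oplus L^2$, to $(F,G)$ say. Extend $F$ and $-F'-G$ evenly to the
line, and take them as the initial values of $\phi$ and $\phi_t$. By the
preceding paragraph this solution has past values $g$. Its future values
belong to $L^2$ and have the same derivative as $p$, so they equal $p$.

The support statement follows from \eqref{kg} and Theorem~\ref{th1},
because $p(0)=g(0)$. Finally, apply \eqref{kg} to the solution
$\phi(t+\tau,x+\tau)$:
\[
\int_\tau^\infty\cE(\tau,x)\,dx
=\int_\tau^\infty\big(|p|^2+|p'|^2\big)\,dv\longrightarrow0
\qquad(\tau\to+\infty).
\]
The reflection $x\mapsto-x$ takes care of $x<-\tau$. This proves
Theorem~\ref{th3}.

That limit is false for zero mass, and one can see where the proof uses the
mass. For the system $\psi_u=-\mu\phi$, $\phi_v=-\mu\psi$, the exponential
waves are $(1,\mu/s)\,e^{-su-\mu^2v/s}$. When $\mu>0$, the parameters $s$
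and $\mu^2/s$ give the same rate of decay at $t=0$, and this yields
\eqref{both}. When $\mu=0$ the second parameter is lost. The waves then
miss all the data $(0,G)$, whose solutions never meet the past boundary.
The two-by-two linear algebra behind \eqref{both} thus does the work which
in \cite{B1} is done by the decay of energy outside the light cone.

\end{document}
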